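\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Doubly logarithmic diameter bounds for distance-regular graphs of girth at least eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a distance-regular graph of valency $k\ge 3$ and girth $g\ge 8$ has diameter $O(g+g\log\log k/\log g)$. The bounds previously available for this whole class are polynomial in $k$. Our bound fails for girth six. The proof shows that wherever a long-scale curvature of the graph is small, the intersection numbers $c_i$ grow doubly exponentially. As consequences, the diameter is linear in the girth as soon as $g\ge(\log k)^{\varepsilon}$, and it is always within a constant factor of the Moore bound.
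\end{abstract}

\section{Introduction}
A basic question about distance-regular graphs is how long their intersection arrays can be \cite{BCN89,DKT}. It has been studied for more than forty years \cite{BDKM,BHK,H01,I83,P99,T82,T83}, and finding a good bound on the diameter in terms of the valency is among the open problems of the survey \cite{DKT}. Neumaier and Penji\'c put the question in the following form.

\begin{problem}[{\cite[Problem 1.1]{NP22}}]\label{prob:NP}
Bound the diameter of a distance-regular graph, given only an initial segment of its intersection array.
\end{problem}

Let $G$ be a distance-regular graph of diameter $d$ and valency $k\ge3$, with intersection numbers $a_i,b_i,c_i$ (see Section \ref{sec:drg}). Its \emph{head} $h$ is the number of indices $i\geq 1$ with $(c_i,a_i,b_i)=(c_1,a_1,b_1)$. If $G$ is triangle-free of girth $g$, then $h=\lfloor g/2\rfloor-1$. Ivanov \cite{I83} showed that $d\le 4^kh$. This was a main ingredient in the proof of the Bannai--Ito conjecture \cite{BDKM}. Bang, Hiraki and Koolen reduced the factor $4^k$ to a small power of $k$.

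\begin{theorem}[\cite{BHK}]\label{thm:BHK}
A distance-regular graph of valency $k\ge3$ and head $h\ge2$ has diameter $O(k^{1.45}h)$.
\end{theorem}

Better bounds are known under further hypotheses. Suppose that $c_{q+1}>c_q$ and that $a_q$ is small compared with $c_{q+1}$. Bounds of order $qk/c_q$ were obtained in such situations by Terwilliger \cite{T82,T83}, by Neumaier and Penji\'c \cite{NP22}, and by Chen and Liu \cite{CL}, who introduced long-scale Ollivier Ricci curvature into the subject. Recently Chen \cite{C26} proved bounds of order $s+s\log k/\log c_s$ for graphs of girth $2s-1$ or $2s$ with $c_s\ge3$ and $k\ge 2^{24}a_{s-1}^4$.

We show that from girth eight on, the dependence on $k$ is at most doubly logarithmic, whatever the intersection numbers are. All logarithms are natural.

\begin{theorem}\label{thm:main}
Let $G$ be a distance-regular graph of diameter $d$, valency $k\ge3$ and girth $g\ge8$. For every $q$ with $1\le q\le d-1$ and $c_{q+1}>c_q$, we have
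\begin{align}\label{eq:mainq}
d\le \left(10^{12}+\frac{42\log\log k}{\log\lfloor g/4\rfloor}\right)q.
\end{align}
Moreover, with no assumption on the intersection numbers,
\begin{align}\label{eq:maing}
d\le \left(10^{12}+\frac{42\log\log k}{\log\lfloor g/4\rfloor}\right)g.
\end{align}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The bound \eqref{eq:mainq} answers Problem \ref{prob:NP} for any initial segment which shows that $g\ge8$ and contains some $c_i>1$. It needs no condition on the $a_i$, and it includes the case $c_{q+1}=2$.
\item[(ii)] Theorem \ref{thm:main} is false for girth six. The doubled Odd graphs have $d=2k-1$, and the doubled Grassmann graphs over $\mathbb F_2$ have $k=2^{m+1}-1$ and $d=2m+1$ \cite[Chapter 9]{BCN89}.
\item[(iii)] We have not tried to make the constants small, and for small parameters the earlier bounds are better.
\end{itemize}
\end{remark}

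Theorem \ref{thm:main} comes from the following growth law for the first half of the intersection array.

\begin{theorem}\label{thm:growth}
Let $G$ be a distance-regular graph of diameter $d$, valency $k\ge3$ and girth $g\ge8$, and let $q\ge1$ satisfy $c_{q+1}>c_q$. If $c_n\ge10^6$ and $2(n+21q)\le d$, then
\begin{align}\label{eq:growth}
c_{n+21q}\ge\left(\frac{c_n}{500}\right)^{\lfloor g/4\rfloor}.
\end{align}
\end{theorem}

As in \cite{CL}, we start from a Bonnet--Myers principle at a long scale: a suitable curvature cannot stay large on many consecutive distance layers (Theorem \ref{thm:BM}). We do not try to show that this curvature is positive. Instead, we prove that $c_i$ is raised to a power at each layer where it is small (Theorem \ref{thm:key}).

The idea is as follows. Let $r=\lfloor g/4\rfloor$, and take a vertex at distance $i$ from a base point $o$. About $c_i^{\,r}$ vertices lie $r$ steps closer to $o$. Cycles carry each of them to a neighbour of a farther vertex $y$, and if the curvature is small, this neighbour tends to be closer to $o$ than $y$ is. An orthogonality relation, which holds because $4r\le g$, shows that these neighbours rarely coincide. The comparison of opposite edges of a cycle goes back to Terwilliger \cite{T82,T83}. Variance estimates for averages over spheres are the source of the logarithmic bounds in \cite{C26}. Our orthogonal system is the usual Haar system of a rooted tree.

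We give two consequences. The first replaces the factor $k^{1.45}$ in Theorem \ref{thm:BHK} by a constant, unless the girth is very small compared with the valency.

\begin{corollary}\label{cor:linear}
Let $\varepsilon>0$. A distance-regular graph of valency $k\ge3$ and girth $g\ge\max\{8,(\log k)^\varepsilon\}$ has diameter at most $(10^{12}+168/\varepsilon)g$.
\end{corollary}

\begin{corollary}\label{cor:order}
There is an absolute constant $C$ such that every distance-regular graph $G=(V,E)$ of valency $k\ge3$ and girth at least $8$ has diameter
\begin{align}\label{eq:order}
d\le C\,\frac{\log|V|}{\log k}.
\end{align}
\end{corollary}

\begin{remark}
Pyber \cite{P99} proved $d=O(\log|V|)$ for all distance-regular graphs of valency at least three. Corollary \ref{cor:order} gains a factor $\log k$. This is best possible up to the constant, since every connected $k$-regular graph has $d\ge\log|V|/\log k-1$.
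\end{remark}

We do not bound the girth itself; Koolen and Suzuki conjecture that it is at most $12$ (see \cite{DKT}). Our proof does not cover girth seven, or graphs with triangles and a large head. We also do not know whether the term $\log\log k$ can be removed.

Section \ref{sec:prelim} collects the facts about distance-regular graphs that we use. Section \ref{sec:curv} introduces the curvature and relates it to the diameter. Theorems \ref{thm:main} and \ref{thm:growth} are proved in Section \ref{sec:proofs}, and the two corollaries in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Distance-regular graph}\label{sec:drg}
Let $G=(V,E)$ be a finite connected graph with distance function $\dd$ and diameter $d$. We write $x\sim y$ for adjacency, and put
\[
S_t(x)=\{z:\dd(x,z)=t\},\qquad N_t(x)=\{z:\dd(x,z)\le t\}.
\]
The graph is \emph{distance-regular} if, whenever $\dd(x,y)=i$, the numbers $c_i,a_i,b_i$ of neighbours of $y$ in $S_{i-1}(x),S_i(x),S_{i+1}(x)$ depend only on $i$. Then $G$ is regular of valency $k=b_0$, and $|S_s(x)\cap S_t(y)|$ depends only on $s$, $t$ and $\dd(x,y)$. We write $k_t=|S_t(x)|$. For adjacent $v,w$,
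\begin{align}\label{eq:omega}
\omega_t:=|S_t(v)\cap S_{t+1}(w)|=|N_t(v)\setminus N_t(w)|=\frac{k_tb_t}{k}=\frac{k_{t+1}c_{t+1}}{k}.
\end{align}

\begin{lemma}[{\cite[Proposition 4.1.6]{BCN89}}]\label{lem:basic}
In a distance-regular graph of diameter $d\ge 2$,
\begin{itemize}
\item[\rm(i)] $k=b_0>b_1\ge\dots\ge b_{d-1}$ and $1=c_1\le c_2\le\dots\le c_d\le k$;
\item[\rm(ii)] $c_s\le b_t$ whenever $s+t\le d$.
\end{itemize}
In particular, $k_t\le k_{t+1}$ whenever $2t+1\le d$.
\end{lemma}

For real functions on $V$ we write $\ip{f}{f'}=\sum_{o\in V}f(o)f'(o)$, $\|f\|^2=\ip ff$ and $\|f\|_1=\sum_{o\in V}|f(o)|$. The indicator function of a set $S$ is $\one_S$, and we abbreviate
\[
\beta_x^t=\one_{N_t(x)}.
\]

\subsection{Growth of the intersection numbers}
The following three results are needed only to get the growth of $c_i$ started.

\begin{theorem}\label{thm:known}
Let $G$ be a distance-regular graph of diameter $d$, valency $k\ge3$ and head $h$.
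\begin{itemize}
\item[\rm(i)] {\rm(Hiraki \cite{H01})} If $h\ge2$ and $d\ge2h+3$, then $c_{2h+3}\ge2$.
\item[\rm(ii)] {\rm(Bang, Hiraki and Koolen \cite{BHK})} If $c_n\ge2$ and $2n\le d$, then $c_{2n}>c_n$.
\item[\rm(iii)] {\rm(Koolen \cite{K92})} If $c_i>c_{i-1}$, then $c_i\ge c_j+c_{i-j}$ for $1\le j\le i-1$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:double}
Let $G$ be as in Theorem \ref{thm:known}. If $c_n\ge2$ and $4n\le d$, then $c_{4n}\ge2c_n$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:known}(ii), there is an $i$ with $2n<i\le4n$ and $c_i>c_{i-1}$. By Theorem \ref{thm:known}(iii), $c_{4n}\ge c_i\ge c_n+c_{i-n}\ge2c_n$.
\end{proof}

\section{Radial curvature and diameter}\label{sec:curv}
Throughout this section $G$ is distance-regular of diameter $d$. For vertices $x,z$ at distance $n$, put
\[
m(t,n)=\frac1{k_t}\sum_{o\in S_t(x)}\dd(o,z),\qquad \Phi_t(n)=\sum_{o\in N_t(x)}\dd(o,z).
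\]
These numbers do not depend on the choice of $x$ and $z$. Since $m(t,n)$ is the mean distance between $S_t(x)$ and $S_n(x)$, we have $m(t,n)=m(n,t)$. Let $K_q=k_0+\dots+k_q$ be the size of a ball of radius $q$.

\begin{definition}[Radial curvature]
For $1\le q\le d$ and $0\le i\le d-1$, the \emph{radial curvature} of $G$ at scale $q$ and layer $i$ is
\[
\kappa_q(i)=1-\frac{\Phi_q(i+1)-\Phi_q(i)}{K_q}.
\]
\end{definition}

\begin{theorem}\label{thm:BM}
If $q\ge1$, $n\ge0$ and $n+20q\le d$, then $\kappa_q(i)\le1/10$ for some $i$ with $n\le i<n+20q$.
\end{theorem}
\begin{proof}
By the triangle inequality, $|\Phi_q(t)/K_q-t|\le q$ for all $t$. Hence
\[
\sum_{i=n}^{n+20q-1}\kappa_q(i)=20q-\frac{\Phi_q(n+20q)-\Phi_q(n)}{K_q}\le2q.\qedhere
\]
\end{proof}

\begin{remark}
Let $\nu_x$ be the uniform probability measure on $N_q(x)$, and let $x\sim x'$. Choose $o$ with $\dd(o,x)=i$ and $\dd(o,x')=i+1$. Testing the Wasserstein distance $W_1$ against the function $\dd(o,\cdot)$ gives $\kappa_q(i)\ge1-W_1(\nu_x,\nu_{x'})$. The right side is the Ollivier Ricci curvature \cite{O09} of the walk that jumps within balls of radius $q$. So Theorem \ref{thm:BM} is a layer-by-layer form of the discrete Bonnet--Myers theorem.
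\end{remark}

The next lemma lets us exchange the scale and the layer.

\begin{lemma}\label{lem:green}
\begin{itemize}
\item[\rm(i)] If $2(t+n)\le d$, then $m(t,n)\le m(t,n+1)$.
\item[\rm(ii)] For $1\le i,q\le d-1$,
\[
\Phi_i(q+1)-\Phi_i(q)=\frac{k}{b_q}\cdot\frac{K_q}{k_q}\,\bigl(1-\kappa_q(i)\bigr)\,\omega_i .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Fix $x\in V$, $o\in S_t(x)$ and $n\le d-1$. Sum $\dd(o,z')-\dd(o,z)$ over all $z\in N_n(x)$ and $z'\sim z$. The edges inside $N_n(x)$ cancel, and the $k_nb_n$ remaining edges join $S_n(x)$ to $S_{n+1}(x)$ in a biregular way. Therefore
\begin{align}\label{eq:green}
k_nb_n\bigl(m(t,n+1)-m(t,n)\bigr)=\sum_{z\in N_n(x)}\bigl(b_{\dd(o,z)}-c_{\dd(o,z)}\bigr).
\end{align}
If $2(t+n)\le d$, every term on the right is nonnegative by Lemma \ref{lem:basic}(ii). This proves (i).

Now take $n=q$ and sum \eqref{eq:green} over $o\in N_i(x)$:
\[
k_qb_q\bigl(\Phi_i(q+1)-\Phi_i(q)\bigr)=\sum_{o\in N_i(x)}\sum_{z\in N_q(x)}\bigl(b_{\dd(o,z)}-c_{\dd(o,z)}\bigr).
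\]
The right side is symmetric in $i$ and $q$. So it also equals
\[
k_ib_i\bigl(\Phi_q(i+1)-\Phi_q(i)\bigr)=k\omega_iK_q\bigl(1-\kappa_q(i)\bigr),
\]
which proves (ii).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:growth}}\label{sec:proofs}
Both theorems follow from Theorem \ref{thm:BM} and the next estimate.

\begin{theorem}\label{thm:key}
Let $G$ be a distance-regular graph of diameter $d$, valency $k\ge3$ and girth $g\ge8$, and put $r=\lfloor g/4\rfloor$. Let $q,i\ge1$ satisfy
\[
2(i+q+1)\le d,\qquad c_{q+1}>c_q,\qquad \kappa_q(i)\le\tfrac1{10},\qquad c_{i+1}\ge10^6.
\]
Then $c_{i+q+1}\ge(c_{i+1}/500)^r$.
\end{theorem}

We need two lemmas. The first says that small curvature forces a correlation between opposite edges of a cycle. It holds in every distance-regular graph. For a fixed $i\ge1$ and adjacent vertices $v,w$, put
\[
\theta_{vw}=\beta_w^i-\frac1k\sum_{w'\sim v}\beta_{w'}^i .
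\]

\begin{lemma}\label{lem:corr}
Let $G$ be distance-regular of diameter $d$, and let $q,i\ge1$ satisfy $2(i+q+1)\le d$ and $\kappa_q(i)\le1/10$.
\begin{itemize}
\item[\rm(i)] For all adjacent $v,w$, the function $\theta_{vw}$ vanishes outside $S_i(v)\cup S_{i+1}(v)$, and $\|\theta_{vw}\|_1\le4\omega_i$.
\item[\rm(ii)] Let $v\sim w$ and $y\sim u$ satisfy
\begin{align}\label{eq:config}
\dd(v,y)=\dd(w,u)=q,\qquad \dd(w,y)=q+1,\qquad \dd(v,u)\ge q.
\end{align}
Put $f=\dd(\cdot,y)-\dd(\cdot,u)$ and $\Sigma=\sum_{o\in S_{i+1}(v)}f(o)$. Then $\Sigma\le0$ and
\[
\ip{\theta_{vw}}{f}\ge\frac{9k}{10b_q}\,\omega_i-\frac{c_{i+1}}{k}\,\Sigma .
\]
\item[\rm(iii)] If $c_{q+1}>c_q$, then $b_q\ge k/5$.
\end{itemize}
\end{lemma}
\begin{proof}
Counting the neighbours of $v$ within distance $i$ of a given vertex, we find
\begin{align}\label{eq:theta}
\theta_{vw}=\beta_w^i-\beta_v^{i-1}-\frac{k-b_i}{k}\,\one_{S_i(v)}-\frac{c_{i+1}}{k}\,\one_{S_{i+1}(v)}.
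\end{align}
This gives the support of $\theta_{vw}$. By \eqref{eq:omega}, $\theta_{vw}$ has sum zero on each of $S_i(v)$ and $S_{i+1}(v)$. On $S_i(v)$ it can be negative only at the $\omega_i$ vertices of $S_{i+1}(w)$. On $S_{i+1}(v)$ it can be positive only at the $\omega_i$ vertices of $S_i(w)$. Since $|\theta_{vw}|\le1$, part (i) follows.

For (ii), note that $\dd(v,u)\in\{q,q+1\}$. For $t\le i+1$, Lemma \ref{lem:green}(i) gives
\[
\sum_{o\in S_t(v)}f(o)=k_t\bigl(m(t,q)-m(t,\dd(v,u))\bigr)\le0.
\]
In particular $\Sigma\le0$, and the two middle terms of \eqref{eq:theta} contribute nonnegatively to $\ip{\theta_{vw}}f$. By Lemma \ref{lem:green}(ii), the first term contributes
\[
\ip{\beta_w^i}{f}=\Phi_i(q+1)-\Phi_i(q)\ge\frac{9k}{10b_q}\,\omega_i .
\]
This proves (ii).

For (iii), take $v\sim w$ and $y$ with $\dd(v,y)=q$ and $\dd(w,y)=q+1$. Among the $c_{q+1}$ neighbours of $y$ in $S_q(w)$, exactly $c_q$ lie in $S_{q-1}(v)$. So
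\begin{align}\label{eq:count}
\text{exactly } c_{q+1}-c_q \text{ neighbours $u$ of $y$ satisfy \eqref{eq:config}.}
\end{align}
Choose one of them. As $|f|\le1$, parts (i) and (ii) give $9k/(10b_q)\le4$.
\end{proof}

The second lemma uses the girth. Let $G$ have girth $g\ge8$, put $r=\lfloor g/4\rfloor$, and fix a vertex $x$. Then $N_r(x)$ induces a tree, which we root at $x$. A non-backtracking walk of length at most $g/2$ is a geodesic, so \emph{distances in this tree agree with distances in $G$}. For $1\le l\le r$ and $p\in S_l(x)$, let $p^-$ be the parent of $p$, and let $\mathrm{ch}(p^-)$ be the set of children of $p^-$. This set has $k$ elements if $l=1$, and $k-1$ otherwise. Define
\[
\xi_p^t=\beta_p^t-\frac1{|\mathrm{ch}(p^-)|}\sum_{p'\in\mathrm{ch}(p^-)}\beta_{p'}^t .
\]

\begin{lemma}\label{lem:haar}
For $1\le l\le r$, $0\le t\le d-1$ and real numbers $\alpha_p$,
\[
\Bigl\|\sum_{p\in S_l(x)}\alpha_p\,\xi_p^t\Bigr\|^2\le2\omega_t\sum_{p\in S_l(x)}\alpha_p^2 .
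\]
\end{lemma}
\begin{proof}
Let $\alpha'_p$ be $\alpha_p$ minus the mean of $\alpha$ over $\mathrm{ch}(p^-)$. The function to be estimated is
\[
\sum_{v\in S_{l-1}(x)}\psi_v,\qquad\text{where }\ \psi_v=\sum_{p\in\mathrm{ch}(v)}\alpha'_p\beta_p^t .
\]
The coefficients in each $\psi_v$ have sum zero, and $\ip{\beta^t_p}{\beta^t_{p'}}$ depends only on $\dd(p,p')$. If $v\ne v'$, every child of $v$ is at distance $\dd(v,v')+2$ from every child of $v'$. Hence $\ip{\psi_v}{\psi_{v'}}=0$.

Any two distinct children $p_1,p_2$ of $v$ are at distance $2$. Hence
\[
\|\psi_v\|^2=|N_t(p_1)\setminus N_t(p_2)|\sum_{p\in\mathrm{ch}(v)}(\alpha'_p)^2\le2\omega_t\sum_{p\in\mathrm{ch}(v)}\alpha_p^2,
\]
where we applied \eqref{eq:omega} to the edges $p_1v$ and $vp_2$. Summing over $v$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Write $c=c_{i+1}$ and $\omega=\omega_i$, and note that $k\ge c\ge10^6$. Since $c_{q+1}\ge2$, we have $2(q+1)\ge g$, and so $q\ge r\ge2$. By Lemma \ref{lem:basic} and \eqref{eq:omega},
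\begin{align}\label{eq:spheres}
k_0\le k_1\le\dots\le k_{i+r},\qquad k_{i+l}\le\omega\,(k/c)^l\quad(1\le l\le r).
\end{align}

Fix vertices $x,y$ at distance $q+1-r$. We use the tree rooted at $x$, and put $S=S_{i+r}(x)$. For each neighbour $u$ of $y$, let $f_u=\dd(\cdot,y)-\dd(\cdot,u)$ and
\[
W_u=\{w\in S_r(x):\ \dd(w,y)=q+1,\ \dd(w,u)=q,\ \dd(w^-,u)\ge q\}.
\]
There are $b_{q+1-r}\cdots b_q$ vertices $w$ in $S_r(x)\cap S_{q+1}(y)$. Each of them has $\dd(w^-,y)=q$, so it lies in some $W_u$ by \eqref{eq:count}. Lemma \ref{lem:corr}(iii) now gives
\begin{align}\label{eq:M}
M:=\sum_{u\sim y}|W_u|\ge b_q^{\,r}\ge(k/5)^r .
\end{align}

Let $w\in W_u$ and $v=w^-$. Then \eqref{eq:config} holds. As $r\ge2$, the vertex $v$ has a parent, and
\[
\xi_w^i=\theta_{vw}+\frac{1}{k-1}\,\theta_{vv^-}.
\]
By Lemma \ref{lem:corr}, $\xi_w^i$ vanishes outside $S_i(v)\cup S_{i+1}(v)$, and
\begin{align}\label{eq:corr}
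\ip{\xi_w^i}{f_u}\ge\frac45\,\omega-\frac ck\,\Sigma_{w,u}\ge\frac45\,\omega,\qquad\text{where }\ \Sigma_{w,u}=\sum_{o\in S_{i+1}(v)}f_u(o)\le0.
\end{align}

For $0\le l\le r$ and $p\in S_l(x)$, let $e_p$ be the indicator function of $S\cap S_{i+r-l}(p)$. Thus $e_p(o)=1$ if and only if $o\in S$ and $p$ lies on a geodesic from $x$ to $o$. For $l\ge1$ we claim that
\begin{align}\label{eq:restrict}
\one_S\,\xi_p^{i+r-l}=e_p-\rho_l\,e_{p^-},\qquad\text{where }\ \rho_l=\frac{c_{i+r-l+1}}{|\mathrm{ch}(p^-)|}.
\end{align}
Indeed, let $o\in S$. Every vertex of $S_l(x)$ is at distance at least $i+r-l$ from $o$. If $e_{p^-}(o)=0$, no child of $p^-$ attains this bound. If $e_{p^-}(o)=1$, then $p^-$ has exactly $c_{i+r-l+1}$ neighbours at distance $i+r-l$ from $o$, and none of them is its parent. This proves \eqref{eq:restrict}.

We will estimate the first and second moments of the nonnegative functions
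\[
X_u=\sum_{w\in W_u}e_w .
\]

\medskip\noindent\emph{Step 1: the sets $W_u$ are spread out.}
Fix $u$. For $p\in N_r(x)$, let $n_p$ be the number of vertices of $W_u$ that equal $p$ or descend from $p$. Let $p\in S_l(x)$ with $0\le l\le r-1$, and let $\Xi$ be the sum of $\xi_w^i$ over these $n_p$ vertices $w$. Their parents are at distance $r-1-l$ from $p$. So $\Xi$ is supported on at most $2r$ spheres around $p$, of radius at most $i+r-l$. By \eqref{eq:spheres}, its support has at most $2rk_{i+r-l}$ vertices. By \eqref{eq:corr}, Lemma \ref{lem:haar} and the Cauchy--Schwarz inequality,
\[
\tfrac45\,\omega\,n_p\le\ip{\Xi}{f_u}\le\sqrt{2\omega n_p}\,\sqrt{2rk_{i+r-l}} .
\]
Thus $n_p\le\frac{25}{4}\,r\,k_{i+r-l}/\omega$.

Put $\pi_l=\rho_{l+1}\cdots\rho_r$, with $\pi_r=1$. Since $b_t\le k-1$ for $t\ge1$, we have, for $0\le l\le r-1$,
\begin{align}\label{eq:pi}
\pi_l\,k_{i+r-l}\le k_i\prod_{t=i}^{i+r-l-1}\frac{b_t}{k-1}\le\frac{k_ib_i}{k-1}\le1.01\,\omega .
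\end{align}
Consequently,
\begin{align}\label{eq:spread}
\pi_l\,n_p\le7r\qquad\text{for } 0\le l\le r-1 \text{ and } p\in S_l(x).
\end{align}

\medskip\noindent\emph{Step 2: the second moment.}
Apply \eqref{eq:restrict} along the path from each $w\in W_u$ to the root. This gives
\[
X_u=\pi_0\,|W_u|\,\one_S+\sum_{l=1}^r\one_S\,\pi_l\sum_{p\in S_l(x)}n_p\,\xi_p^{i+r-l}.
\]
We bound the squared norms of these $r+1$ terms. By \eqref{eq:pi} and \eqref{eq:spread}, the first has squared norm $\pi_0^2|W_u|^2k_{i+r}\le8r\omega|W_u|$. For $1\le l\le r-1$, we use Lemma \ref{lem:haar}, the inequality $\omega_t\le k_t$, and $\sum_{p\in S_l(x)}n_p=|W_u|$. They bound the squared norm of the $l$-th term by
\[
2k_{i+r-l}\,\pi_l^2\sum_{p\in S_l(x)}n_p^2\le2\cdot1.01\,\omega\cdot7r\,|W_u|\le16r\omega|W_u|.
\]
For $l=r$, Lemma \ref{lem:haar} gives the bound $2\omega|W_u|$. By the triangle inequality,
\begin{align}\label{eq:second}
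\sum_{u\sim y}\|X_u\|^2\le16\,r(r+1)^2\,\omega M .
\end{align}

\medskip\noindent\emph{Step 3: the first moment.}
Let $w\in W_u$ and $v=w^-$. By \eqref{eq:restrict},
\begin{align}\label{eq:split}
\ip{e_w}{f_u}=\ip{\xi_w^i}{f_u}+\frac{c}{k-1}\ip{e_v}{f_u}-\ip{\xi_w^i}{\one_{V\setminus S}\,f_u}.
\end{align}
The function $e_v$ is the indicator of a subset of $S_{i+1}(v)$, and $|f_u|\le1$. Hence
\[
2\ip{e_v}{f_u}-\Sigma_{w,u}=\ip{2e_v-\one_{S_{i+1}(v)}}{f_u}\ge-k_{i+1}.
\]
As $ck_{i+1}=k\omega$ and $\Sigma_{w,u}\le0$, it follows that
\[
\frac{c}{k-1}\ip{e_v}{f_u}\ge\frac{k}{2(k-1)}\Bigl(\frac ck\,\Sigma_{w,u}-\omega\Bigr)\ge\frac ck\,\Sigma_{w,u}-0.51\,\omega .
\]
Together with \eqref{eq:corr}, this shows that the first two terms on the right of \eqref{eq:split} add up to at least $0.29\,\omega$.

The last term is small on average. Outside $S$, all the functions $\xi_w^i$ with $w\in S_r(x)$ are supported on the spheres $S_t(x)$ with $|t-i|\le r-1$. By \eqref{eq:spheres}, these spheres contain at most $2r\omega(k/c)^{r-1}$ vertices. We apply Lemma \ref{lem:haar} for each $u$, and then use $\sum_{u\sim y}\sqrt{|W_u|}\le\sqrt{kM}$ and \eqref{eq:M}:
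\begin{align*}
\Bigl|\sum_{u\sim y}\sum_{w\in W_u}\ip{\xi_w^i}{\one_{V\setminus S}\,f_u}\Bigr|
&\le\sqrt{2\omega kM}\,\sqrt{2r\omega(k/c)^{r-1}}\\
&\le\omega M\sqrt{\frac{4r\,5^r}{c^{\,r-1}}}\le\frac{\omega M}{20}.
\end{align*}
The last inequality holds because $r\ge2$ and $c\ge10^6$. Summing \eqref{eq:split} over all $u\sim y$ and $w\in W_u$, we obtain
\begin{align}\label{eq:first}
\sum_{u\sim y}\ip{X_u}{f_u}\ge\frac{\omega M}{5}.
\end{align}

\medskip\noindent\emph{Step 4: conclusion.}
Let $Z_u=\{o\in S:f_u(o)=1\}$. A vertex $o\in S$ lies in $Z_u$ for exactly $c_{\dd(o,y)}$ neighbours $u$ of $y$, and $\dd(o,y)\le i+q+1$. So by \eqref{eq:spheres},
\[
\sum_{u\sim y}|Z_u|\le k_{i+r}\,c_{i+q+1}\le\omega\,(k/c)^r\,c_{i+q+1}.
\]
Since $X_u$ is nonnegative and supported on $S$, we have $\ip{X_u}{f_u}\le\ip{X_u}{\one_{Z_u}}$. Now \eqref{eq:first}, \eqref{eq:second} and the Cauchy--Schwarz inequality give
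\[
\frac{\omega^2M^2}{25}\le16\,r(r+1)^2\,\omega M\cdot\omega\,(k/c)^r\,c_{i+q+1}.
\]
By \eqref{eq:M}, and since $400\,r(r+1)^2\le100^r$ for $r\ge2$,
\[
c_{i+q+1}\ge\frac{(c/5)^r}{400\,r(r+1)^2}\ge\Bigl(\frac{c}{500}\Bigr)^r.\qedhere
\]
\end{proof}

The two main theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
By Theorem \ref{thm:BM}, there is an $i$ with $n\le i<n+20q$ and $\kappa_q(i)\le1/10$. Then $i+q+1\le n+21q\le d/2$ and $c_{i+1}\ge c_n\ge10^6$. So Theorem \ref{thm:key} applies, and
\[
c_{n+21q}\ge c_{i+q+1}\ge(c_n/500)^{\lfloor g/4\rfloor}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r=\lfloor g/4\rfloor$ and $n_j=4^{19}(q+1)+21jq$ for $j\ge0$. Since $c_{q+1}\ge2$ and $g\ge8$, we have $q\ge3$. Hence $2n_0+42q<10^{12}q$, and we may assume that $2n_0\le d$. Nineteen applications of Lemma \ref{lem:double} give $c_{n_0}\ge2^{20}>10^6$.

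Let $J$ be the largest integer with $2n_J\le d$, and put $\tau_j=c_{n_j}/500^2$ for $0\le j\le J$. Then $\tau_0>4$. For $j<J$, Theorem \ref{thm:growth} and $r\ge2$ give
\[
\tau_{j+1}\ge\frac{c_{n_j}^{\,r}}{500^{r+2}}\ge\tau_j^{\,r}.
\]
Thus $k\ge\tau_J\ge4^{r^J}$, and so $J\le\log\log k/\log r$. Therefore
\[
d<2n_{J+1}=2n_0+42q+42Jq\le\Bigl(10^{12}+\frac{42\log\log k}{\log r}\Bigr)q,
\]
which is \eqref{eq:mainq}.

For \eqref{eq:maing} we may assume that $d>g$. The head $h=\lfloor g/2\rfloor-1$ is at least $3$, and $2h+3\le g+1\le d$. By Theorem \ref{thm:known}(i), there is a $q\le2h+2\le g$ with $c_{q+1}>c_q$. Now apply \eqref{eq:mainq}.
\end{proof}

\section{Further applications}\label{sec:appl}
It remains to deduce the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Let $r=\lfloor g/4\rfloor\ge2$. Then $g\le4r+3\le r^4$, and so $\varepsilon\log\log k\le\log g\le4\log r$. Substitute this into \eqref{eq:maing}.
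\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
Let $g$ be the girth. The head $h$ is at least $g/4$, so $|V|\ge(k-1)^h\ge k^{g/8}$. This proves \eqref{eq:order} when $d\le2\cdot10^{12}g$.

Suppose that $d>2\cdot10^{12}g$. Then $k\ge10^{14}$ by \eqref{eq:maing}. As in the proof of Theorem \ref{thm:main}, there is a $q\le g$ with $c_{q+1}>c_q$. Put $n=\lfloor d/100\rfloor$, so that $n>q$ and $2(n+21q)\le d$. By Theorem \ref{thm:growth}, either $c_n<10^6$ or $(c_n/500)^2\le k$. In both cases $c_n\le500\sqrt k$.

By Theorem \ref{thm:known}(ii), there is a $q'$ with $n\le q'<2n$ and $c_{q'+1}>c_{q'}$. By Theorem \ref{thm:BM}, we have $\kappa_{q'}(i)\le1/10$ for some $i$ with $1\le i\le20q'$. Since $2(i+q'+1)\le84n\le d$, Lemma \ref{lem:corr}(iii) applies at scale $q'$, and $b_n\ge b_{q'}\ge k/5$. Therefore
\[
|V|\ge k_n=\prod_{t=1}^n\frac{b_{t-1}}{c_t}\ge\Bigl(\frac{\sqrt k}{2500}\Bigr)^n\ge k^{n/4}\ge k^{d/800},
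\]
which gives \eqref{eq:order}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDKM} S. Bang, A. Dubickas, J. H. Koolen and V. Moulton, There are only finitely many distance-regular graphs of fixed valency greater than two, Adv. Math. 269 (2015), 1--55.
\bibitem{BHK} S. Bang, A. Hiraki and J. H. Koolen, Improving diameter bounds for distance-regular graphs, European J. Combin. 27 (2006), 79--89.
\bibitem{BCN89} A. E. Brouwer, A. M. Cohen and A. Neumaier, Distance-regular graphs, Springer-Verlag, 1989.
\bibitem{C26} K. Chen, Diameter bounds and finiteness of graphs from local intersection data, arXiv:2610.36620, 2026.
\bibitem{CL} K. Chen and S. Liu, Diameter bounds for distance-regular graphs via long-scale Ollivier Ricci curvature, arXiv:2412.18480, 2024.
\bibitem{DKT} E. R. van Dam, J. H. Koolen and H. Tanaka, Distance-regular graphs, Electron. J. Combin., Dynamic Survey DS22, 2016.
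\bibitem{H01} A. Hiraki, A distance-regular graph with strongly closed subgraphs, J. Algebraic Combin. 14 (2001), 127--131.
\bibitem{I83} A. A. Ivanov, Bounding the diameter of a distance-regular graph, Dokl. Akad. Nauk SSSR 271 (1983), 789--792.
\bibitem{K92} J. H. Koolen, On subgraphs in distance-regular graphs, J. Algebraic Combin. 1 (1992), 353--362.
\bibitem{NP22} A. Neumaier and S. Penji\'c, On bounding the diameter of a distance-regular graph, Combinatorica 42 (2022), 237--251.
\bibitem{O09} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, J. Funct. Anal. 256 (2009), 810--864.
\bibitem{P99} L. Pyber, A bound for the diameter of distance-regular graphs, Combinatorica 19 (1999), 549--553.
\bibitem{T82} P. Terwilliger, The diameter of bipartite distance-regular graphs, J. Combin. Theory Ser. B 32 (1982), 182--188.
\bibitem{T83} P. Terwilliger, Distance-regular graphs and $(s,c,a,k)$-graphs, J. Combin. Theory Ser. B 34 (1983), 151--164.
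\end{thebibliography}
\end{document}
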